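\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the existence theorem for pyramidal Steiner triple systems\\ over abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of automorphisms of a Steiner triple system acts $f$-pyramidally when it fixes exactly $f$ points and permutes the others sharply transitively. For $f>3$, Chang, Traetta and Zhou found all orders $v$ for which some STS$(v)$ admits such an action of an abelian group.

We give a short, self-contained proof of their theorem. The required difference families are lifted from families of index two, which are encoded by even cycles and can be written down directly.
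\end{abstract}

\section{Introduction}
A \emph{Steiner triple system} STS$(v)$ consists of $v$ \emph{points} and a collection of $3$-sets of points, the \emph{blocks}, covering every pair of points exactly once; the standard reference is \cite{CR}. The system is \emph{$f$-pyramidal over $G$} if $G$ is a group of its automorphisms that has exactly $f$ fixed points and is sharply transitive on the other points. In particular, $G$ is nontrivial when $f<v$.

The cases $f=0$ and $f=1$ are those of regular and $1$-rotational systems, studied by Peltesohn \cite{P}, Phelps and Rosa \cite{PR}, and Buratti \cite{Bu01}. Buratti, Rinaldi and Traetta \cite{BRT} observed that the fixed points form a subsystem, which excludes $f=2$, and they solved the case $f=3$. For abelian groups these works give the following, which we quote only as background.

\begin{theorem}[\cite{Bu01,BRT,P,PR}]\label{small}
The orders $v$ of the $f$-pyramidal STSs over abelian groups are:
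\begin{enumerate}
\item $v\equiv 1,3\pmod 6$, for $f=0$;
\item $v\equiv 3,9\pmod{24}$ and $v\equiv 1,19\pmod{72}$, for $f=1$;
\item $v\equiv 7,15\pmod{24}$ and $v\equiv 3,19\pmod{48}$, for $f=3$.
\end{enumerate}
\end{theorem}

All larger values of $f$ were settled by Chang, Traetta and Zhou. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.3]{CTZ}}]\label{main}
Let $3<f<v$. Some STS$(v)$ is $f$-pyramidal over an abelian group if and only if $f=2^m-1$, where $m\geq3$, and we are in one of these cases:
\begin{enumerate}[label=$(\alph*)$]
\item $v\equiv 2^{m+1}-1\pmod{3\cdot 2^m}$;
\item $v\equiv 2^{m}-1\pmod{3\cdot 2^m}$, with $m$ even;
\item $v\equiv 2^{m}-1\pmod{9\cdot 2^m}$, with $m$ odd.
\end{enumerate}
\end{theorem}

Necessity is a short count, which we take from \cite{CTZ}. The difficulty lies in sufficiency. In \cite{CTZ} this is divided into ten propositions, which rely on the difference families behind Theorem \ref{small}, on difference matrices, on the existence theorems for extended Langford sequences, and on several long direct constructions.

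We use none of these results. We first cover the differences \emph{twice}, by triples $\{0,x,y\}$ whose pairs $xy$ form even cycles. Such a covering can be pulled back along any surjection of abelian groups (Lemma \ref{pullback}), and it splits into an exact covering once the group is multiplied by $\Z_2^2$ (Lemma \ref{split}). Neither step involves a parity condition. All of case $(a)$ then comes from one zigzag cycle, while $(b)$ and $(c)$ reduce to four cycles of lengths $2$, $4$, $6$ and $10$.

Several ideas in the proof have precedents. Lifting a family of higher index to one of index one is the principle of Buratti's strong difference families \cite{Bu99}, and Lemma \ref{pullback} takes the place of the usual composition with difference matrices \cite{Bu98}. The zigzag is Walecki's, known also as the graceful labelling of a path \cite{Ro}, and parallel zigzags occur in the ladder-shaped current graphs of Ringel and Youngs \cite{Ri}. We also use the triples of Bose \cite{Bose}. Closest in method is the recent work of Batal and Cichacz \cite{BC}. They lift edge-coloured multigraphs with zero-sum labellings through extensions of prime order, and then split each label in two to partition a group into zero-sum sets. Their partitions need not be invariant under negation, as those arising from difference families must be.

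Section \ref{sec:prelim} translates the problem into difference families and proves the two lifting lemmas. The families are built in Section \ref{sec:DF} (Theorem \ref{main:2}), and Theorem \ref{main} is deduced in Section \ref{sec:proof}. Every statement that we use is proved here.

\section{Preliminaries}\label{sec:prelim}
All groups are finite, abelian and written additively. We put $I(G)=\{x\in G\mid 2x=0\}$; the nonzero elements of this subgroup are the \emph{involutions} of $G$. We write $[a,b]$ for the set of integers from $a$ to $b$.

For a set $\cT$ of triples ($3$-subsets) of $G$, let $\Delta\cT$ be the multiset of all differences $y-x$, where $(x,y)$ is an ordered pair of distinct elements of a triple of $\cT$. Suppose that $G$ has exactly $f$ involutions. In the notation of \cite{BRT,CTZ}, the set $\cT$ is a \emph{$(G,\{2^f,3^e\},3,1)$-difference family} (DF) if
\[
\Delta\cT=G\setminus\big(I(G)\cup H_1\cup\dots\cup H_e\big)
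\]
for some distinct subgroups $H_1,\dots,H_e$ of order $3$. The next statement is the abelian case of \cite[Theorem 2.1]{BRT}.

\begin{theorem}[\cite{BRT}]\label{DF}
Let $G$ be nontrivial. An $f$-pyramidal STS$(|G|+f)$ over $G$ exists if and only if $G$ has exactly $f$ involutions and admits a $(G,\{2^f,3^e\},3,1)$-DF for some $e\geq0$.
\end{theorem}
\begin{proof}
Both directions use the following observation: for distinct $x,y\in G$, the number of pairs $(T,g)\in\cT\times G$ with $x,y\in T+g$ is the multiplicity of $y-x$ in $\Delta\cT$.

Given the STS, identify its non-fixed points with $G$, on which $G$ acts by translation. A block with two fixed points is $G$-invariant, so its third point is fixed too. Hence the block through $0$ and a fixed point $\infty$ is $\{\infty,0,x\}$ with $x\in G$. It must equal its translate $\{\infty,-x,0\}$, so $x$ is an involution. Conversely, the block through $0$ and an involution $x$ is invariant under translation by $x$, so its third point lies outside $G$. Thus the fixed points correspond bijectively to the involutions, and the blocks inside $G$ cover exactly the pairs whose difference is not in $I(G)$. The stabilizer of such a block acts freely on its three points, so it is trivial unless the block is a coset of a subgroup of order $3$. One block from each orbit with trivial stabilizer inside $G$ therefore gives a DF, the $H_i$ being the subgroups that are blocks.

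Given the DF, adjoin to $G$ a fixed point $\infty_x$ for each involution $x$. Take as blocks the translates of the triples of the DF, the cosets of the $H_i$, and the sets $\{\infty_x,g,g+x\}$ and $\{\infty_x,\infty_y,\infty_{x+y}\}$, where $g\in G$ and $x,y$ are distinct involutions. These blocks are permuted by $G$ and cover each pair once.
\end{proof}

Call a pair of positive integers $(m,u)$ \emph{admissible} if
\begin{equation}\label{adm}
u\equiv1\!\!\!\pmod 3,\quad\text{or}\quad m\text{ is even and }3\mid u,\quad\text{or}\quad m\text{ is odd and }9\mid u.
\end{equation}

\begin{lemma}[\cite{CTZ}]\label{nec}
If a $(G,\{2^f,3^e\},3,1)$-DF exists and $f>0$, then $f=2^m-1$ and $|G|=2^mu$ for an admissible pair $(m,u)$.
\end{lemma}
\begin{proof}
We have $I(G)\simeq\Z_2^m$ for some $m\geq1$, so $f=2^m-1$ and $|G|=2^mu$ for an integer $u$. Counting the differences of the family $\cT$ gives
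\[6|\cT|=2^m(u-1)-2e.\]
If $3\nmid u$, then $e=0$, and hence $u\equiv1\pmod3$. If $3\mid u$ and $m$ is odd, then $e\equiv2\pmod3$. In that case $G$ has two subgroups of order $3$, so $9\mid u$.
\end{proof}

We now introduce the objects on which the construction rests. Graphs may be empty or have multiple edges, and a double edge counts as a cycle of length $2$. For a graph $\Gamma$ with vertices in a group, $\Delta\Gamma$ is the multiset of the differences $\pm(y-x)$, taken over all edges $xy$.

\begin{defn}
Let $A$ be a group and $S\subseteq A\setminus I(A)$. An \emph{$S$-graph} is a $2$-regular bipartite graph $\Gamma$ (that is, a vertex-disjoint union of even cycles) on a vertex set $V\subseteq A$, such that
\begin{enumerate}
\item $\Delta\Gamma$ consists of the elements of a set $D$, each taken exactly twice;
\item $S$ is the disjoint union of $V$, $-V$ and $D$.
\end{enumerate}
\end{defn}

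Since $z\neq-z$ for $z\in D$, each pair $\pm z$ in $D$ arises from exactly two edges, which we call \emph{twins}. If $S_1$ and $S_2$ are disjoint, then the union of an $S_1$-graph and an $S_2$-graph is an $(S_1\cup S_2)$-graph.

\begin{lemma}\label{pullback}
Let $\pi\colon A'\to A$ be a surjective homomorphism. If $A$ has an $S$-graph, then $A'$ has a $\pi^{-1}(S)$-graph.
\end{lemma}
\begin{proof}
Since $\pi$ is a composition of surjections with cyclic kernels, we may assume that its kernel $N$ is generated by one element $g$. Note that $\pi^{-1}(S)$ avoids $I(A')$.

Let $x_0y_0$ and $x_1y_1$ be twins in the $S$-graph $\Gamma$, with their ends named so that $y_0-x_0=y_1-x_1=z$. Choose preimages $x_0',x_1',z'$ of $x_0,x_1,z$. For $j=0,1$, the element $y_j'=x_j'+z'+jg$ is a preimage of $y_j$. Replace the edge $x_jy_j$ by the edges
\[
\{x_j'-sg,\ y_j'+sg\},\qquad 0\leq s<|N|.
\]
They form a perfect matching between $\pi^{-1}(x_j)$ and $\pi^{-1}(y_j)$, with differences $\pm\big(z'+(2s+j)g\big)$. As $2s+j$ runs once through $[0,2|N|-1]$, the two matchings together give each element of $\pi^{-1}(\{z,-z\})$ twice.

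Doing this for every pair of twins produces a graph on $\pi^{-1}(V)$ whose differences are the elements of $\pi^{-1}(D)$, each taken twice. It is $2$-regular and bipartite because $\Gamma$ is.
\end{proof}

\begin{lemma}\label{split}
If $A$ has an $S$-graph and $n\geq2$, then there is a set $\cT$ of triples of $\Z_2^n\times A$ with $\Delta\cT=\Z_2^n\times S$.
\end{lemma}
\begin{proof}
By Lemma \ref{pullback}, applied to the projection $\Z_2^{n-2}\times A\to A$, it is enough to treat $n=2$. Let $X,Y$ be a bipartition of the $S$-graph. Give each edge two labels $i,j\in\Z_2$, so that $i$ alternates along every cycle and twins receive different values of $j$. For an edge $xy$ with $x\in X$, $y\in Y$ and labels $i,j$, put in $\cT$ the two triples
\[
\{(0,0,0),\ (i,r,x),\ (r+j,i,y)\},\qquad r\in\Z_2.
\]
Their twelve differences are exactly the elements $(a,b,c)$ for which
\[
c=\pm x,\ a=i;\qquad\text{or}\qquad c=\pm y,\ b=i;\qquad\text{or}\qquad c=\pm(y-x),\ a+b=j.
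\]
The two edges at a vertex have different labels $i$, so each element of $\Z_2^2\times(V\cup-V)$ occurs once in $\Delta\cT$. Twins have different labels $j$, so each element of $\Z_2^2\times D$ also occurs once.
\end{proof}

\section{Constructing a $(G,\{2^f,3^e\},3,1)$-DF for each admissible order}\label{sec:DF}
The goal of this section is the following theorem, which is equivalent to \cite[Theorem 3.1]{CTZ}. It is the combination of Propositions \ref{u=1} and \ref{u=0} below.

\begin{theorem}\label{main:2}
Let $(m,u)$ be admissible, with $m\geq3$, and let $f=2^m-1$. Some abelian group $G$ of order $2^mu$ has exactly $f$ involutions and admits a $(G,\{2^f,3^e\},3,1)$-DF with $e\leq2$.
\end{theorem}

\subsection{Case $u\equiv1\pmod3$}

\begin{lemma}\label{zigzag}
For every $t\geq0$, the group $A=\Z_{6t+2}$ has an $(A\setminus I(A))$-graph.
\end{lemma}
\begin{proof}
Here $A\setminus I(A)=\pm[1,3t]$. For $t=0$ take the empty graph. For $t\geq1$, list $[t+1,2t]$ by taking alternately its least and its greatest unused element:
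\[(p_1,\dots,p_t)=(t+1,\ 2t,\ t+2,\ 2t-1,\ \dots).\]
Consecutive terms differ by $t-1,t-2,\dots,1$. The even cycle
\[(p_1,\ \dots,\ p_t,\ p_t+t,\ \dots,\ p_1+t)\]
consists of two copies of this path, joined by two edges of difference $\pm t$. Its vertex set is $[t+1,3t]$, and its differences are the elements of $\pm[1,t]$, each taken twice.
\end{proof}

\begin{prop}\label{u=1}
If $u\equiv1\pmod3$, then Theorem \ref{main:2} holds with $G=\Z_2^{m-1}\times\Z_{2u}$ and $e=0$.
\end{prop}
\begin{proof}
Let $A=\Z_{2u}$. Then $I(G)=\Z_2^{m-1}\times I(A)$ has order $2^m$. Since $2u\equiv2\pmod6$ and $m-1\geq2$, Lemmas \ref{zigzag} and \ref{split} give a set $\cT$ of triples with $\Delta\cT=\Z_2^{m-1}\times(A\setminus I(A))=G\setminus I(G)$.
\end{proof}

\subsection{Case $u\equiv0\pmod3$}
The two parities of $m$ are treated together. For $k\in\{2,3\}$ and $w\geq1$, put
\[A_{k,w}=\Z_k\times\Z_3\times\Z_{2w}.\]

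\begin{lemma}\label{three}
The group $A=A_{k,w}$ has an $\big(A\setminus(I(A)\cup R)\big)$-graph, where $R$ consists of $k-1$ pairs $\pm z$ of elements of order $3$.
\end{lemma}
\begin{proof}
We use induction on $w$. For $w\leq2$ we have $A\simeq\Z_k\times\Z_{6w}$, and we write $x_a$ for its element $(a,x)$. Up to sign, the elements of $A\setminus I(A)$ are
\begin{itemize}
\item $x_0$ and $x_1$ with $x\in[1,3w-1]$, if $k=2$;
\item $x_0$ with $x\in[1,3w-1]$ and $x_1$ with $x\in[0,6w-1]$, if $k=3$.
\end{itemize}
In each case a single cycle suffices. The table shows the cycle and, below it, the differences of its successive edges up to sign.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
A&\text{cycle and differences}&R\\ \hline
\Z_2\times\Z_6&(1_0,\,2_1)&\pm\{2_0\}\\
&\ 1_1,\,1_1&\\ \hline
\Z_2\times\Z_{12}&(2_0,\,3_0,\,5_1,\,4_1,\,5_0,\,3_1)&\pm\{4_0\}\\
&\ 1_0,\,2_1,\,1_0,\,1_1,\,2_1,\,1_1&\\ \hline
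\Z_3\times\Z_6&(1_1,\,3_1,\,4_1,\,5_1)&\pm\{0_1,2_1\}\\
&\ 2_0,\,1_0,\,1_0,\,2_0&\\ \hline
\Z_3\times\Z_{12}&(8_1,\,9_1,\,7_1,\,10_1,\,6_1,\,11_1,\,1_1,\,5_1,\,2_1,\,3_1)&\pm\{0_1,4_1\}\\
&\ 1_0,\,2_0,\,3_0,\,4_0,\,5_0,\,2_0,\,4_0,\,3_0,\,1_0,\,5_0&
\end{array}
\]

Now let $w\geq3$. Then $w$ has a divisor $d>1$ which is odd or equal to $4$. The subgroup $B=\Z_k\times\Z_3\times d\Z_{2w}$ is isomorphic to $A_{k,w/d}$, and $I(B)=I(A)$. By induction $B$ has a graph of the required kind, so it is enough to add an $(A\setminus B)$-graph to it.

If $d=4$, reduce the last coordinate modulo $8$ to map $A$ onto $\Z_8$. Then $A\setminus B$ is the preimage of $S=\Z_8\setminus\{0,4\}$, and Lemma \ref{zigzag} with $t=1$ gives an $S$-graph.

If $d$ is odd, use the last two coordinates to map $A$ onto $\Z_3\times\Z_d$. Then $A\setminus B$ is the preimage of $S=\Z_3\times(\Z_d\setminus\{0\})$. Following Bose \cite{Bose}, we pair $(1,x)$ with $(1,-x)$ for $x\in[1,\frac{d-1}2]$, and we join each pair by a double edge. The vertex set is $\{1\}\times(\Z_d\setminus\{0\})$, and the differences $\pm(0,2x)$ cover $\{0\}\times(\Z_d\setminus\{0\})$ twice. Hence this is an $S$-graph.

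In both cases Lemma \ref{pullback} gives an $(A\setminus B)$-graph.
\end{proof}

\begin{prop}\label{u=0}
If $3\mid u$, then Theorem \ref{main:2} holds with $G=\Z_2^n\times A_{k,w}$ and $e=k-1$, where
\[
(n,k,w)=\begin{cases}(m-2,\ 2,\ u/3)&\text{if $m$ is even},\\ (m-1,\ 3,\ u/9)&\text{if $m$ is odd}.\end{cases}
\]
\end{prop}
\begin{proof}
By admissibility, $w$ is an integer. In both cases $n$ is even, $n\geq2$, $|G|=2^mu$ and $|I(G)|=2^m$. Lemmas \ref{three} and \ref{split} give a set $\cT$ of triples with
\[\Delta\cT=G\setminus\big(I(G)\cup(\Z_2^n\times R)\big).\]
Since $n$ is even, we may regard $\Z_2^n$ as a vector space over the field of order $4$. Its $1$-dimensional subspaces partition $\Z_2^n\setminus\{0\}$ into sets $\{a,b,a+b\}$. For each of these sets and each pair $\pm z$ in $R$, add to $\cT$ one triple
\[\{(0,0),\ (a,z),\ (b,-z)\}.\]
As $2z=-z$, its differences are the elements of $\{a,b,a+b\}\times\{z,-z\}$. The enlarged family misses only $I(G)$ and $\{0\}\times R$, and the latter set consists of the nonzero elements of $k-1$ subgroups of order $3$.
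\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
It remains to express admissibility in terms of $v$.

\begin{proof}
Let $f=2^m-1<v$. Conditions $(a)$, $(b)$ and $(c)$ each imply that $v-f=2^mu$ for a positive integer $u$, and in terms of $u$ they are precisely the three alternatives in \eqref{adm}. So one of them holds if and only if $v-f=2^mu$ with $(m,u)$ admissible.

Suppose that an STS$(v)$ with $3<f<v$ is $f$-pyramidal over an abelian group $G$. By Theorem \ref{DF} and Lemma \ref{nec}, we have $f=2^m-1$ and $v-f=|G|=2^mu$ with $(m,u)$ admissible. Moreover $m\geq3$, because $f>3$.

Conversely, let $f=2^m-1$ and $v-f=2^mu$, where $m\geq3$ and $(m,u)$ is admissible. Theorem \ref{main:2} provides an abelian group $G$ of order $v-f$ with exactly $f$ involutions, together with a $(G,\{2^f,3^e\},3,1)$-DF. Theorem \ref{DF} turns this family into an $f$-pyramidal STS$(v)$ over $G$.
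\end{proof}

\end{document}
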